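\documentclass{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\real}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ti}{\tilde}
\newcommand{\p}{\partial}
\newcommand{\diam}{\operatorname{diam}}

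\title[Fundamental groups, focal points and translation lengths]{Fundamental groups, focal points and translation lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study closed Riemannian manifolds $M$ which contain a closed immersed submanifold without focal points and with finite fundamental group, for instance a single point without conjugate points. Nothing is assumed about curvature. We prove that the minimal length of every free homotopy class exceeds its stable length by at most a constant, and that $\pi_1(M)$ has finitely generated centralizers and solvable conjugacy problem. If $\pi_1(M)$ is residually finite, its solvable subgroups are virtually abelian and undistorted. The method also solves the conjugacy problem for geodesically automatic groups with a finite classifying space.
\end{abstract}

\maketitle

\section{\bf Introduction}

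Throughout the paper manifolds are smooth and connected. For an isometry $a$ of a metric space $(X,d)$ we write
$$d_a(x)=d(x,ax),\qquad \ell(a)=\inf_{x\in X}d_a(x),\qquad \tau(a)=\lim_{k\to\infty}\frac{d(x,a^kx)}{k}.$$
The last limit is also an infimum and does not depend on $x$, so $\tau(a)\le\ell(a)$. If $M$ is a closed Riemannian manifold and $a\in\pi_1(M)$ acts on the universal cover $\ti M$, then $\ell(a)$ is the minimal length in the free homotopy class of $a$, and $\tau(a)$ is called its stable length. A finitely generated subgroup is undistorted if its inclusion is a quasi-isometric embedding.

Extending a theorem of Preissmann, Gromoll and Wolf \cite{GW} and Lawson and Yau \cite{LY} showed that the solvable subgroups of $\pi_1(M)$ are virtually abelian when $M$ is closed and has nonpositive curvature. The curvature hypothesis was later weakened as follows.

\begin{theoremA}(\cite{CS}, \cite{Le}, \cite{IK}, \cite{Di}) Let $M$ be a closed Riemannian manifold without conjugate points. Then $\ell(a)=\tau(a)$ for all $a\in\pi_1(M)$, and the sublevel sets of $d_a$ are connected. The group $\pi_1(M)$ has finitely generated centralizers and solvable word and conjugacy problems. Its solvable subgroups are finitely generated, virtually abelian and undistorted.
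\end{theoremA}

The statement on subgroups is due to Croke and Schroeder \cite{CS} for analytic metrics. Analyticity was removed by Kleiner (unpublished) and Lebedeva \cite{Le}; see also Dibble \cite{Di}. For centralizers and decision problems see Ivanov and Kapovitch \cite{IK}. All of this rests on the fact that closed geodesics lift to minimizing lines, so the hypothesis is used along geodesics whose position in $M$ is not known in advance.

Mendon\c ca and Mirandola \cite{MM} proposed a different substitute for curvature, namely the existence of just one submanifold without focal points. Its basic consequence is the following theorem of Hermann \cite{He} and Bolton, where $\mathcal N_g$ denotes the normal bundle.

\begin{theoremB}(Bolton \cite{Bo}, see also \cite{MM}) If an isometric immersion $g:N\to M$ between complete Riemannian manifolds has no focal points, then $\exp^\perp:\mathcal N_g\to M$ is a covering map.
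\end{theoremB}

In \cite{MM} this hypothesis takes the place of positive curvature in connectedness theorems of Frankel type. There it is combined with a closed totally geodesic hypersurface with finite fundamental group, and the two together force $M$ to be noncompact when $N$ has codimension at least two. Here we treat closed ambient manifolds. We show that the same hypothesis, with no auxiliary hypersurface, can take the place of nonpositive curvature.

The smallest choice of $N$ is a point. We call $p\in M$ a {\it pole} if no geodesic issuing from $p$ contains a point conjugate to $p$. Theorem A assumes that all points are poles. The next two theorems apply as soon as one point is a pole, and to our knowledge they are new already in that case.

\begin{theorem}\label{main} Let $g:N^n\to M^m$, $0\le n<m$, be an isometric immersion without focal points between closed Riemannian manifolds, and assume that $\pi_1(N)$ is finite. Then there is a constant $B$ such that the following statements hold:
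\begin{enumerate}[(1)]
\item\label{m1} $\tau(a)\le\ell(a)\le\tau(a)+B$ for all $a\in\pi_1(M)$;
\item\label{m2} for all $a\in\pi_1(M)$ and $L\ge0$, any two points of $\{d_a\le L\}\subset\ti M$ are joined by a path in $\{d_a\le L+B\}$;
\item\label{m3} for each $T$, only finitely many conjugacy classes of $\pi_1(M)$ satisfy $\tau\le T$;
\item\label{m4} the centralizer of each element of $\pi_1(M)$ is finitely generated, and $\pi_1(M)$ has solvable word and conjugacy problems.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{solvable} In the situation of Theorem \ref{main}, assume that $\pi_1(M)$ is residually finite. Then:
\begin{enumerate}[(1)]
\item\label{s1} $\pi_1(M)$ is virtually torsion-free, and $\tau$ has a positive lower bound on the elements of infinite order;
\item\label{s2} if $a$ has infinite order and $a^j$ is conjugate to $a^k$, then $|j|=|k|$;
\item\label{s3} every solvable subgroup of $\pi_1(M)$ contains $\Z^r$ with finite index, for some $r\le m-n$, and is undistorted.
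\end{enumerate}
\end{theorem}

\begin{corollary}\label{flat} In the situation of Theorem \ref{main}, assume that $\pi_1(M)$ is virtually polycyclic, or has polynomial growth, or is linear and has no nonabelian free subgroup. Then it contains $\Z^{m-n}$ with finite index. Moreover, a closed manifold with a pole and with virtually solvable fundamental group is homotopy equivalent to a flat manifold.
\end{corollary}

For example, take any metric on a nilmanifold other than a torus, or on a closed $3$-manifold with Sol geometry. Then every point has a conjugate point. Theorem B cannot detect this, since these manifolds are covered by $\real^m$.

\begin{remark} Example \ref{bundles} below shows that $\pi_1(N)$ cannot be allowed to be infinite. Example \ref{circle} shows that a closed manifold with a pole need not admit any metric without conjugate points. Hence our results cannot be reduced to Theorem A by changing the metric.
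\end{remark}

Residual finiteness holds for finitely generated linear groups and for fundamental groups of closed $3$-manifolds. It is not needed in Theorem A, however, and we have not been able to dispense with it.

\begin{question} Does Item \ref{s3} of Theorem \ref{solvable} hold for every closed manifold with a pole?
\end{question}

\begin{example}\label{bundles} The fiber of a Riemannian submersion over a pole of the base has no focal points. So Theorem \ref{main} applies to bundles with closed simply-connected fiber over closed manifolds with a pole. The fibers of a $T^2$-bundle over $S^1$ with a submersion metric are also free of focal points. If the monodromy has infinite order, then $\pi_1(M)$ is polycyclic but not virtually abelian.
\end{example}

\begin{example}\label{circle} Let $M^3$ be a principal circle bundle over a closed orientable surface of genus at least two. In Proposition \ref{pole} we construct a metric with a pole on $M$. Ivanov and Kapovitch \cite[Theorem A]{IK} proved that, for closed manifolds without conjugate points, the centralizer of a nontrivial element virtually splits over that element. If the Euler number is nonzero this fails for the class of the fiber, so every metric on $M$ has conjugate points. In particular their splitting theorem does not extend to manifolds with a pole.
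\end{example}

The proof of Theorem \ref{main} tolerates bounded errors, and therefore it applies to word metrics too. Let $\Ga$ be a group with a finite generating set $S$ and word metric $d_S$. A {\it geodesic combing} assigns to each $\ga\in\Ga$ a geodesic edge path $c_\ga$ from $1$ to $\ga$, extended as a constant after it arrives, so that
$$d_S(c_\ga(j),c_{\ga'}(j))\le K\,d_S(\ga,\ga')$$
for a constant $K$ and all $\ga,\ga',j$. Geodesically automatic groups, in particular shortlex automatic groups, have such combings \cite{E}.

\begin{theorem}\label{combing} Let $\Ga$ be a group with a geodesic combing. Assume that $\Ga$ acts simplicially, properly and cocompactly on a contractible locally finite simplicial complex, as happens when there is a finite $K(\Ga,1)$. Then:
\begin{enumerate}[(1)]
\item $\Ga$ has solvable conjugacy problem;
\item the centralizer of each element is finitely generated;
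\item for some constant $B$, each $a\in\Ga$ is conjugate to an element of word length at most $B+\lim_k d_S(1,a^k)/k$.
\end{enumerate}
\end{theorem}

Whether all automatic groups have solvable conjugacy problem is Question 2.5.8 of \cite{E}, listed as open in the recent survey \cite{BRS}. For combings which are not geodesic the conjugacy problem can be unsolvable (Bridson \cite{Bri}).

We briefly describe the method. For a large prime $q$ we consider polygons with $q$ sides which close up under $a^q$. The group $\Z/q$ acts on them, and its fixed points are the orbits of $a$. Using the geodesics normal to $N$ we fill cycles of polygons, increasing their length by $o(q)$ in degrees at most $m$, and by a fixed constant in every higher degree. After about $mq$ fillings, Smith theory produces a fixed point. The total increase of length is a constant times $q$, which is a constant for each side.

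Earlier uses of related ideas include Burago's theorem on periodic metrics \cite{Bu}, where a topological lemma gives a bounded error for abelian groups, and Shelukhin's filtered Smith theory in Floer homology \cite{Sh}. The passage from translation lengths to solvable subgroups follows Gersten and Short \cite{GS} and Conner \cite{Co}.

Section 2 contains the proof of Theorem \ref{main}. Theorems \ref{solvable} and \ref{combing} and Corollary \ref{flat} are proved in Section 3. Section 4 contains the construction announced in Example \ref{circle}.

\section{\bf Proof of Theorem \ref{main}}

We will derive Theorem \ref{main} from a more general statement. In this section $X$ is a connected locally finite simplicial complex of dimension $m\ge1$, with a base point $o$ and a continuous pseudometric $d$. An isometry means a homeomorphism of $X$ which preserves $d$; it need not be simplicial. We say that $y$ is {\it $C$-between} $x$ and $z$ if
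$$d(x,y)+d(y,z)\le d(x,z)+C.$$

\begin{definition} Let $C>0$. A $C$-contraction of $X$ consists of a topological space $P$, a continuous surjection $e:P\to X$, a continuous map $f:X\to P$ and a homotopy $H_s:P\times X\to P$, $0\le s\le1$, such that for all $\om\in P$ and $z\in X$:
\begin{enumerate}[(a)]
\item $H_0(\om,z)=\om$ and $H_1(\om,z)=f(z)$;
\item $e(H_s(\om,z))$ is $C$-between $e(\om)$ and $z$ for every $s$.
\end{enumerate}
\end{definition}

When $N$ is a point one may take $P=X=\ti M$. The space $P$ is introduced because $\ti M$ is not contractible when $n>0$. From (b) and the surjectivity of $e$ we get
\begin{equation}\label{near}
d(e(H_s(\om,z)),z)\le d(e(\om),z)+C,\qquad d(e(f(z)),z)\le C.
\end{equation}

\begin{theorem}\label{general} Assume that $X$ has a $C$-contraction and set $B=(6m+3)C$. Then for every isometry $a$ of $X$:
\begin{enumerate}[(1)]
\item\label{g1} there is $x\in X$ with $d_a(x)\le\tau(a)+B$;
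\item\label{g2} any two points of $\{d_a\le L\}$ are joined by a path in $\{d_a\le L+B\}$.
\end{enumerate}
\end{theorem}

Note that $H$ is only continuous, and that it is not related to $a$ in any way.

To prepare the proof, fix $a$, write $\tau=\tau(a)$, and let $q$ be a prime. We regard $\mathbf x\in X^q$ as a $q$-periodic sequence $(x_i)_{i\in\Z}$. The group $G=\Z/q$ acts on $X^q$ by shifting indices, and the fixed set is the diagonal. The {\it vertices} of $\mathbf x$ are the points $y_i=a^ix_i$, so that $y_{i+q}=a^qy_i$.

Given a nonempty set $I\subset\Z/q$, list its representatives $0\le i_0<\dots<i_{p-1}<q$, put $i_p=i_0+q$, and define
$$\la_I(\mathbf x)=\sum_{j=1}^p\bigl(d(y_{i_{j-1}},y_{i_j})-2C\bigr),\qquad \la(\mathbf x)=\max_I\la_I(\mathbf x).$$
Thus $\la$ is a length which ignores oscillations of size $C$. It is continuous, and it is $G$-invariant because $a$ is an isometry. The triangle inequality gives
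\begin{equation}\label{insert}
\la_I\le\la_{I\cup\{i\}}+2C.
\end{equation}
Using the sets $I=\{0\}$ and $I=\Z/q$, and the triangle inequality once more, we have
\begin{equation}\label{diag}
d_{a^q}(x_0)\le\la(\mathbf x)+2C,\qquad q\bigl(d_a(x)-2C\bigr)\le\la(x,\dots,x)\le q\,d_a(x).
\end{equation}

For $\om=(\om_i)\in P^q$ we put $x_i=e(\om_i)$ and use the same notation $y_i$, $\la_I$, $\la$. Consider the $G$-invariant sets
\begin{gather*}
Y(L)=\{\om\in P^q\mid\la(\om)\le L\},\\
Y(L,r)=\{\om\in Y(L)\mid d(o,x_i)\le r\text{ for all }i\}.
\end{gather*}
Chains and homology will be singular, with coefficients in the field $\F_q$.

\begin{lemma}\label{high} The inclusion $Y(L)\to Y(L+6C)$ induces the zero map on $H_j$ for all $j>m$.
\end{lemma}

\begin{proof} Let $\om\in Y(L)$ and $x=x_0=y_0$. For $i=1,\dots,q-1$ in turn, move the coordinate $\om_i$ along the path $H_s(\om_i,a^{-i}x)$. Finally move $\om_0$ along $H_s(\om_0,x)$. This defines a homotopy of the inclusion $Y(L)\to P^q$. We use primes for the moving configuration.

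Consider the $i$-th move, where $1\le i<q$. By (\ref{near}), $d(y_j',y_0)\le C$ for $0\le j<i$. The point $y_i'$ is $C$-between $y_i$ and $y_0$, and $y_j'=y_j$ for $i<j\le q$. Let $I$ contain $0$ and $i$, and let $h<i<k$ be the neighbors of $i$ in the list $i_0,\dots,i_p$. The terms of $\la_I(\om')$ between the indices $0$ and $h$ are nonpositive. For the next two terms we have
\begin{align*}
d(y_h',y_i')+d(y_i',y_k)&\le C+d(y_0,y_i')+d(y_i',y_i)+d(y_i,y_k)\\
&\le d(y_0,y_i)+d(y_i,y_k)+2C.
\end{align*}
The remaining terms are unchanged. Hence
$$\la_I(\om')\le\la_{I-\{1,\dots,i-1\}}(\om)+2C\le L+2C.$$
For an arbitrary $I$ we first insert $0$ and $i$ by means of (\ref{insert}). So $\la(\om')\le L+6C$.

During the final move all of $y_0',\dots,y_{q-1}'$ are within $C$ of $x$. Then every term of $\la_I(\om')$ except the last one is nonpositive, and the last one is at most $d_{a^q}(x)$. By (\ref{diag}) we get $\la(\om')\le d_{a^q}(x)\le L+2C$.

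The homotopy therefore stays in $Y(L+6C)$. It ends at the map $\om\mapsto\Phi(x_0)$, where $\Phi(z)=(f(a^{-i}z))_{0\le i<q}$. The estimate of the previous paragraph shows that $\la(\Phi(z))\le d_{a^q}(z)$ for all $z\in X$. Thus, up to homotopy, the inclusion factors through the open set $\{d_{a^q}<L+6C\}\subset X$, which has no homology above degree $m$.
\end{proof}

\begin{lemma}\label{low} Given $\ep>0$ and $r\ge0$, there are $r'\ge r$ and $K>0$, independent of $q$ and $L$, such that:
\begin{enumerate}[(a)]
\item\label{la} the inclusion $Y(L,r)\to Y(L+\ep q+K,r')$ is null-homotopic;
\item\label{lb} $Y(q(\tau+\ep)+K,r')$ is nonempty.
\end{enumerate}
\end{lemma}

\begin{proof} Choose $k\ge1$ with $d(o,a^ko)\le k(\tau+\ep)$. For $j\ge0$ set $u_j=a^{k\lfloor j/k\rfloor}o$ and $z_j=a^{-j}u_j$. Then
\begin{equation}\label{reference}
\sum_{j=1}^id(u_{j-1},u_j)\le i(\tau+\ep),\qquad d(o,z_j)\le r_0:=\max_{0\le h<k}d(o,a^ho).
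\end{equation}
Put $r'=r+2r_0+C$ and $K=8r'+6C$.

Let $\om\in Y(L,r)$. For $i=0,\dots,q-1$ in turn, move $\om_i$ along $H_s(\om_i,z_i)$. This homotopy ends at the point $\om^*=(f(z_i))_{0\le i<q}$, which does not depend on $\om$. By (\ref{near}) all the points $x_j'$ remain within $r'$ of $o$. Hence $y_j$, $y_j'$ and $u_j$ are all within $r'$ of $a^jo$.

During the $i$-th move we have $d(y_j',u_j)\le C$ for $0\le j<i$, and $y_j'=y_j$ for $i<j<q$. Let $I$ contain $0$ and $i$. By (\ref{reference}), the terms of $\la_I(\om')$ between the indices $0$ and $i$ add up to at most
\begin{equation}\label{firstpart}
i(\tau+\ep)+2r'.
\end{equation}
The terms between $i$ and $q$ add up to at most $Q+4r'$, where $Q$ is the corresponding part of $\la_I(\om)$, since only their two extreme vertices have moved.

If $i=0$ then $Q\le L$. If $i>0$ then
$$Q+d(y_0,y_i)-2C=\la_{I-\{1,\dots,i-1\}}(\om)\le L,$$
while $d(y_0,y_i)\ge d(o,a^io)-2r'\ge i\tau-2r'$. In both cases $Q\le L-i\tau+2r'+2C$. Adding the two parts we obtain $\la_I(\om')\le L+\ep q+8r'+2C$. Now Item \ref{la} follows from (\ref{insert}).

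For $\om^*$ and $0\in I$, the bound (\ref{firstpart}) holds with $i=q$, for the same reason. Together with (\ref{insert}) this gives Item \ref{lb}.
\end{proof}

The next lemma is a version of the classical argument of Smith (see \cite[Chapter III]{Bre}), in which one acyclic space is replaced by a sequence of spaces.

\begin{lemma}\label{smith} Let $J=mq+2$, and let $Y_0\subset\dots\subset Y_J$ be nonempty $G$-spaces such that $\ti H_j(Y_j)\to\ti H_j(Y_{j+1})$ is zero for $0\le j<J$. Let $Z\subset X^q$ be open and invariant, and let $\phi:Y_J\to Z$ be continuous and equivariant. Then the fixed set $Z^G$ is nonempty, and $\phi(Y_0^G)$ is contained in one path component of $Z^G$.
\end{lemma}

\begin{proof} Let $t$ generate $G$, and set $\de=t-1$ and $\si=1+t+\dots+t^{q-1}$. The relative chain complex $E$ of $(Z,Z^G)$ consists of free $\F_q[G]$-modules. So on $E$ we have $\ker\de=\operatorname{im}\si$ and $\ker\si=\operatorname{im}\de$.

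We observe that $H_j(\si E)=0$ for $j>mq$. Indeed, each compact subset of $Z$ lies in a finite invariant subcomplex $Z'\subset Z$ of an iterated barycentric subdivision of the cell complex $X^q$. The simplicial and the singular chain complexes of $(Z',Z'^G)$ are free over $\F_q[G]$ and equivariantly quasi-isomorphic. Hence they are equivariantly chain homotopy equivalent, and the first one vanishes above degree $mq$.

Let $k\in\{0,1\}$, and let $c_k$ be a $k$-chain in $Y_k$ such that $\de c_k$ is a reduced cycle. Set $T_j=\de$ if $j-k$ is even and $T_j=\si$ otherwise. Since $T_jT_{j-1}=0$, the hypothesis allows us to choose inductively $j$-chains $c_j$ in $Y_j$ with
$$\p c_{j}=T_{j-1}c_{j-1},\qquad k<j\le J.$$
Let $\bar c_j\in E$ be the image of $c_j$ under $\phi$. One of the indices $j=J-1,J$ has $T_j=\si$. For this $j$ the chain $\si\bar c_j$ is a cycle of $\si E$, so there is $b_{j+1}\in E$ with
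\begin{equation}\label{descend}
T_j\bar c_j=T_j\p b_{j+1}.
\end{equation}
Equation (\ref{descend}) implies that $\bar c_j=\p b_{j+1}+T_{j-1}b_j$ for some $b_j\in E$. If $j>k$, we apply $\p$ and obtain (\ref{descend}) for $j-1$. Descending to $j=k$, we conclude that
\begin{equation}\label{bottom}
\bar c_k=\p b_{k+1}+\si b_k.
\end{equation}

First take $k=0$ and let $c_0$ be a point of $Y_0$. If $Z^G$ were empty, summing the coefficients in (\ref{bottom}) would give $1=0$ in $\F_q$.

Next let $y,y'\in Y_0^G$, take $k=1$, and let $c_1$ be a path in $Y_1$ from $y$ to $y'$. By (\ref{bottom}) we have $\phi_*c_1=\p b+\si b'+c$, for chains $b,b'$ in $Z$ and a chain $c$ in $Z^G$. Thus $\phi(y')-\phi(y)=\si\p b'+\p c$. The coefficient of any fixed point in $\si\p b'$ is zero, while the other terms are supported in $Z^G$. Hence $\phi(y')-\phi(y)=\p c$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}] Set $\ep=C/(m+4)$. In each item we choose $L$ and $r$, independent of $q$, so that $Y_0=Y(qL,r)$ is nonempty for all large $q$.

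For Item \ref{g1} we take $L=\tau+2\ep$ and use Lemma \ref{low}-\ref{lb}. For Item \ref{g2} we are given $L$ and points $x,x'\in\{d_a\le L\}$. We take $r\ge d(o,x),d(o,x')$. By (\ref{diag}) and the surjectivity of $e$, the set $Y_0^G$ contains points lying over $(x,\dots,x)$ and $(x',\dots,x')$.

Applying Lemma \ref{low}-\ref{la} $m+1$ times, we find invariant sets
$$Y_0\subset\dots\subset Y_{m+1}\subset Y(L'),\qquad L'=qL+(m+1)\ep q+K',$$
where $K'$ does not depend on $q$ and $Y_j\to Y_{j+1}$ is null-homotopic for $j\le m$. For $m+1<j\le J=mq+2$ set $Y_j=Y(L'+6C(j-m-1))$. By Lemma \ref{high}, the hypotheses of Lemma \ref{smith} hold for
$$Z=\{\mathbf x\in X^q\mid\la(\mathbf x)<L'+6Cmq+1\},\qquad\phi=e\times\dots\times e.$$
Choose $q$ so large that also $K'+1\le\ep q$. By (\ref{diag}), every $(z,\dots,z)\in Z^G$ satisfies
$$d_a(z)\le L+(m+2)\ep+(6m+2)C=L+B-2\ep.$$
The two conclusions of Lemma \ref{smith} now give Items \ref{g1} and \ref{g2}, respectively.
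\end{proof}

We now bring in a group. We say that a finitely generated group $\Ga$ acts {\it geometrically} on $X$ if it acts properly and cocompactly by isometries, and $\ga\mapsto\ga o$ is a quasi-isometry. In this case we fix a relatively compact open set $V\ni o$ with $\Ga V=X$. We put
$$D=\sup_{x\in V}d(o,x),\qquad F=\{\ga\in\Ga\mid\ga V\cap V\ne\emptyset\},\qquad|\ga|=d(o,\ga o).$$
The set $F$ is finite and generates $\Ga$.

\begin{lemma}\label{patch} Let $\Ga$ act geometrically on $X$, let $e:P\to X$ be a continuous surjection, and let $C_0>0$. Assume that for each $\ga\in\Ga$ there is a homotopy $R_s^\ga:P\to P$ from the identity to a constant map, such that $e(R^\ga_s(\om))$ is always $C_0$-between $e(\om)$ and $\ga o$. Then $X$ has a $C$-contraction for some $C$.
\end{lemma}

\begin{proof} Let $\chi:X\to[0,1]$ be continuous, compactly supported and equal to $1$ on $V$. Enumerate $\Ga=\{\ga_1,\ga_2,\dots\}$ and set $\chi_i(z)=\chi(\ga_i^{-1}z)$. The supports of the $\chi_i$ form a locally finite family of some finite multiplicity $\nu$. There is also $D'$ such that $\chi_i(z)\ne0$ implies $d(z,\ga_io)\le D'$. Define
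$$H_s(\,\cdot\,,z)=\cdots\circ R^{\ga_2}_{s\chi_2(z)}\circ R^{\ga_1}_{s\chi_1(z)}.$$
Locally in $z$ all but finitely many factors are the identity, so $H$ is continuous. For $s=1$ at least one factor is a constant map, so $f(z)=H_1(\om,z)$ does not depend on $\om$.

Each nontrivial factor moves the image under $e$ from a point $x$ to a point $x'$ with
$$d(x,x')+d(x',z)\le d(x,z)+C_0+2D'.$$
Adding at most $\nu$ such inequalities, we see that $C=\nu(C_0+2D')$ works.
\end{proof}

\begin{proposition}\label{group} Let $\Ga$ act geometrically on $X$, and assume that $X$ has a $C$-contraction. With $B$ as in Theorem \ref{general}, we have:
\begin{enumerate}[(a)]
\item\label{ga} each $a\in\Ga$ has a conjugate $b$ with $|b|\le\tau(a)+B+2D$;
\item the centralizer of each element of $\Ga$ is finitely generated;
\item if the word problem of $\Ga$ is solvable, so is its conjugacy problem.
\end{enumerate}
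\end{proposition}

\begin{proof} If $x\in\ga V$ then $|\ga^{-1}a\ga|=d_a(\ga o)\le d_a(x)+2D$. So Item \ref{ga} follows from Theorem \ref{general}.

Now suppose that $|a|\le L$ and $|\ga^{-1}a\ga|\le L$. By Theorem \ref{general} there is a path from $o$ to $\ga o$ in $\{d_a\le L+B\}$. Covering it by translates of $V$, we find $1=\ga_0,\ga_1,\dots,\ga_k=\ga$ with
$$\ga_{i-1}^{-1}\ga_i\in F,\qquad|\ga_i^{-1}a\ga_i|\le L+B+2D.$$
Consider the finite graph whose vertices are the elements $b$ with $|b|\le L+B+2D$, with an edge labeled $s\in F$ from $b$ to $s^{-1}bs$ whenever both are vertices. We have shown that $\ga$ is the product of the labels along an edge path from $a$ to $\ga^{-1}a\ga$. In particular the labels define a homomorphism from the fundamental group of this graph, based at $a$, onto the centralizer of $a$. This proves (b).

Since the orbit map is a quasi-isometry, there is also an integer $A$ with the following property. Two elements of word length at most $l$ are conjugate if and only if they are related by successive conjugations by elements of $F$, within the set of elements of word length at most $Al+A$. A solution of the word problem makes this a finite verification, which proves (c).
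\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Let $X=\ti M$, with any triangulation and with the Riemannian distance. The group $\Ga=\pi_1(M)$ acts geometrically on $X$. By Theorem B, the normal exponential map of a lifting $\ti g:\ti N\to X$ is a diffeomorphism. So we may regard $\ti N$ as a submanifold of $X$, and it is compact since $\pi_1(N)$ is finite. Choose $o\in\ti N$. Let $P$ be the contractible space of continuous paths $\om:[0,1]\to X$ with $\om(0)=o$, and let $e(\om)=\om(1)$.

Fix $\ga\in\Ga$ and set $N'=\ga\ti N$. Each $x\in X$ is joined to $N'$ by a unique normal geodesic segment, which therefore has length $d(x,N')$. Let $\rho_s$, $0\le s\le1$, be the deformation retraction of $X$ onto $N'$ along these segments. For $\om\in P$ define
$$\om^s(u)=\begin{cases}\om((1+s)u)&\text{if }(1+s)u\le1,\\ \rho_{(1+s)u-1}(\om(1))&\text{if }(1+s)u\ge1.\end{cases}$$
This homotopy deforms $P$ into $e^{-1}(N')$ and keeps $e^{-1}(N')$ inside itself. Hence $e^{-1}(N')$ is homotopy equivalent to $P$, so it is contractible. Let $R^\ga$ be the above homotopy followed by a contraction of $e^{-1}(N')$.

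Write $x=e(\om)$ and $y=e(R^\ga_s(\om))$. During the first stage we have $d(x,y)+d(y,N')=d(x,N')$, and during the second stage $y\in N'$. Since $\ga o\in N'$, in both stages $y$ is $(2\diam\ti N)$-between $x$ and $\ga o$. By Lemma \ref{patch}, $X$ has a $C$-contraction. Items \ref{m1} and \ref{m2} follow from Theorem \ref{general}. Items \ref{m3} and \ref{m4} follow from Proposition \ref{group}, once we solve the word problem.

For this we adapt the argument of \cite[Section 6]{IK}. Let $A=\max_{s\in F}|s|$, and suppose that $s_1\cdots s_k=1$ with $s_i\in F$. Set $\ga_i=s_1\cdots s_i$, and take an $A$-Lipschitz path $c:[0,k]\to X$ with $c(i)=\ga_io$. For $0\le u\le k$, let $c_u$ be obtained from $c$ by replacing $c|_{[0,u]}$ with the normal geodesic from $\ti N$ to $c(u)$. These paths are $A$-Lipschitz, start on $\ti N$, end at $o$, and deform $c$ continuously to a constant.

As $u$ increases, keep $\ga_0=\ga_k=1$ and update the other $\ga_i$, one at a time, so that $c_u(i)\in\ga_iV$. Each update is a right multiplication by an element of $F$, and we can finish with all $\ga_i=1$. The elements $\ga_{i-1}^{-1}\ga_i$ remain in the finite set $F'=\{\ga\mid|\ga|\le A+2D+\diam\ti N\}$. Therefore a word $s_1\cdots s_k$ is trivial if and only if $(s_1,\dots,s_k)$ can be transformed into $(1,\dots,1)$ within $(F')^k$ by moves $(s_i,s_{i+1})\mapsto(s_is,s^{-1}s_{i+1})$, with $s\in F$. This is a finite verification.
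\end{proof}

\section{\bf Proof of Theorems \ref{solvable} and \ref{combing}}

We will use three immediate properties of $\tau$. It is invariant under conjugation, it satisfies $\tau(a^k)=|k|\tau(a)$, and $\tau(ab)\le\tau(a)+\tau(b)$ whenever $a$ and $b$ commute.

\begin{lemma}\label{rank} In the situation of Theorem \ref{main}, let $\Z^r$ be a subgroup of $\pi_1(M)$. Then $r\le m-n$, with equality if the subgroup has finite index.
\end{lemma}

\begin{proof} Up to homotopy, the $m$-manifold $\ti M/\Z^r$ fibers over the torus $T^r$. The fiber is $\ti M$, which is homotopy equivalent to the closed $n$-manifold $\ti N$. By the Serre spectral sequence, the highest degree in which $H_*(\ti M/\Z^r;\Z/2)$ is nonzero is $n+r$. This degree is at most $m$, and it equals $m$ if $\ti M/\Z^r$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{solvable}] Set $\Ga=\pi_1(M)$. By Theorem \ref{main}, the set $\{\tau=0\}$ consists of a finite number $\nu$ of conjugacy classes. It contains all elements of finite order. A normal subgroup of finite index which misses one representative of each nontrivial class in this set is therefore torsion-free.

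Suppose that $a$ has infinite order and $\tau(a)=0$. Then all powers of $a$ lie in these $\nu$ classes. So in any finite quotient of $\Ga$ the powers of $a$ have at most $\nu$ different orders, that is, the order of $a$ has at most $\nu$ divisors. On the other hand, residual finiteness gives a decreasing sequence of normal subgroups of finite index, modulo which the orders of $a$ strictly increase. Each of these orders divides the next, and we reach a contradiction.

Thus $\tau$ is positive on the elements of infinite order. By Theorem \ref{main} it takes only finitely many values in $[0,1]$, so it has a lower bound $c>0$ on these elements. This proves Item \ref{s1}. Item \ref{s2} follows from the equality $|j|\tau(a)=|k|\tau(a)$.

\begin{claim}\label{abelian} Every torsion-free abelian subgroup $A\subset\Ga$ is finitely generated and undistorted, and $\tau|_A$ extends to a norm on $A\otimes\real$.
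\end{claim}

By Lemma \ref{rank} the space $A\otimes\real$ is finite dimensional. Being homogeneous and subadditive, $\tau|_A$ extends to a seminorm on it. Since $\tau\ge c$ on the nontrivial elements of $A$, the subgroup $A$ is discrete, so it is a lattice. Every line through the origin has nonzero lattice points arbitrarily close to it. Hence the seminorm cannot vanish on a line, and it is a norm. The inequality $|a|\ge\tau(a)$ now shows that $A$ is undistorted, which proves the claim.

To prove Item \ref{s3}, let $W\subset\Ga$ be solvable. Passing to a subgroup of finite index, we may assume that $W$ is torsion-free. By a theorem of Mal'cev, a solvable group whose abelian subgroups are all finitely generated is polycyclic (see \cite[Chapter 2]{Se}). So $W$ is polycyclic, and we show by induction on its Hirsch length that it is virtually abelian.

If $W$ is nontrivial, it has a subgroup $W_1$ of finite index which maps onto $\Z$. By induction the kernel is virtually abelian, so it has a characteristic abelian subgroup $A$ of finite index. Let $b\in W_1$ map to a generator of $\Z$. Conjugation by $b$ preserves the lattice $A$ and the norm given by Claim \ref{abelian}. Hence some power $b^j$, $j\ge1$, centralizes $A$. Then $A$ and $b^j$ generate an abelian subgroup of finite index in $W$. Claim \ref{abelian} and Lemma \ref{rank} complete the proof.
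\end{proof}

\begin{proof}[Proof of Corollary \ref{flat}] Groups of polynomial growth are virtually nilpotent by Gromov's theorem. Virtually polycyclic groups and finitely generated linear groups are residually finite. Using the Tits alternative in the linear case, we see that $\pi_1(M)$ is residually finite and virtually solvable in all three cases. The first assertion follows from Theorem \ref{solvable} and Lemma \ref{rank}.

A closed manifold with a pole is aspherical by Theorem B. Solvable Poincar\'e duality groups are polycyclic (Bieri \cite{Bi}), so the first assertion applies. Hence $\pi_1(M)$ is finitely generated, torsion-free and virtually abelian, and so it is the fundamental group of a closed flat manifold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{combing}] We may assume that $\Ga$ is infinite. Let $X$ be the given complex, which has finite dimension. Choose a continuous compactly supported function $\psi\ge0$ on $X$ whose translates add up to $1$. Define
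$$d(x,y)=\sup_u\sum_{\ga\in\Ga}u(\ga)\bigl(\psi(\ga^{-1}x)-\psi(\ga^{-1}y)\bigr),$$
where $u$ runs over the $1$-Lipschitz functions on $(\Ga,d_S)$. This is a continuous invariant pseudometric, and $d(\ga o,\ga'o)-d_S(\ga,\ga')$ is bounded. So the action is geometric, bounded sets are relatively compact, and $\tau(a)=\lim_kd_S(1,a^k)/k$. Since $X$ is contractible and the action is cocompact, every set of diameter at most $r$ is contractible inside a set whose diameter is bounded in terms of $r$.

For each vertex $v$ choose $\ga_v$ with $v\in\ga_vV$. For each simplex $\Delta$ let $n_\Delta=1+\max_v d_S(1,\ga_v)$, where $v$ runs over the vertices of $\Delta$. We construct a continuous map $\Psi:X\times[0,\infty)\to X$, using the cells $\Delta\times\{j\}$ and $\Delta\times[j,j+1]$. Put $\Psi(x,0)=o$, put $\Psi(x,u)=x$ on each $\Delta\times[n_\Delta,\infty)$, and put $\Psi(v,j)=c_{\ga_v}(j)o$ at the remaining vertices.

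We extend $\Psi$ over the other cells by induction on dimension. We require that the images of $\Delta\times\{j\}$ and $\Delta\times[j,j+1]$ stay within a uniform distance of $c_{\ga_v}(j)o$, for the vertices $v$ of $\Delta$. This holds where $\Psi$ is already defined. By the combing inequality, the boundary of a new cell has an image of uniformly bounded diameter, so it can be filled within a uniformly bounded set. The induction has finitely many steps, hence the final bound is uniform.

Choose a continuous function $T$ on $X$ with $T\ge n_\Delta$ on each $\Delta$, and set $R_s(x)=\Psi(x,(1-s)T(x))$. This is a homotopy from the identity to the constant $o$. Since the paths $c_\ga$ are geodesics, there is $C_0$ such that $R_s(x)$ is always $C_0$-between $x$ and $o$. Lemma \ref{patch} applies with $P=X$, with $e$ the identity, and with $R_s^\ga=\ga R_s\ga^{-1}$. The word problem is solvable in combable groups \cite[Section 3.6]{E}, so all three assertions follow from Proposition \ref{group}.
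\end{proof}

\section{\bf Examples}

It remains to justify Example \ref{circle}. We place the pole on a fiber which is strictly shorter than all the others. Geodesics from the pole then have a definite horizontal speed wherever the connection is curved. We study them through the classical Maupertuis principle.

\begin{proposition}\label{pole} Let $M$ be a principal circle bundle over a closed orientable surface $\Si$ of genus at least two. Then $M$ admits a smooth Riemannian metric with a pole.
\end{proposition}

\begin{proof} Let $h$ be a metric of curvature $-1$ on $\Si$, and fix $x_0\in\Si$. The area $\mathcal A$ of $h$ is at least $4\pi$. Exponentiating a Green function, we obtain $\varphi:\Si\to[0,\frac12]$ with
$$\Delta\log\varphi=4\pi\de_{x_0}-4\pi/\mathcal A.$$
In a conformal coordinate $z$ centered at $x_0$, the function $\varphi$ is $|z|^2$ times a smooth positive function. So $\varphi$ is smooth, it vanishes only at $x_0$, and $\Delta\log\varphi\ge-1$ away from $x_0$.

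Choose a connection form $\vartheta$ on $M$ whose curvature form $\Omega$ vanishes near $x_0$. For $\ep>0$ consider the metric
$$h+\rho^2\vartheta^2,\qquad\rho=\ep(1-\varphi)^{-1/2}.$$
We will show that a point $p$ over $x_0$ is a pole if $\ep$ is small.

Let $c$ be a unit speed geodesic from $p$. Since the circle acts by isometries, $\rho^2\vartheta(c')$ is a constant, which we write as $\ep u$. Evaluating at $p$ gives $|u|\le1$. If $|u|=1$ then $c$ runs along the fiber over $x_0$, because $d\rho(x_0)=0$. Near this fiber the metric is a warped product, and $\rho$ has a minimum at $x_0$. So the planes containing $c'$ have nonpositive curvature, and $c$ has no conjugate points.

Assume now that $|u|<1$. Set $v=(1-u^2+u^2\varphi)^{1/2}$ and $h_u=v^2h$. The function $\log v^2$ is a convex function of $\log\varphi$, with derivative in $[0,1]$. Therefore $\Delta\log v^2\ge-1$ away from $x_0$, and by continuity on all of $\Si$. The curvature of $h_u$ then satisfies
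$$K_u=v^{-2}\bigl(-1-\tfrac12\Delta\log v^2\bigr)\le-\tfrac12.$$
Write $\ep u\,\Omega=b\,dA_{h_u}$. We have $v^2\ge\varphi$, and $\varphi$ has a positive lower bound on the support of $\Omega$. So we can fix $\ep$ such that $b^2+|db|_{h_u}\le\frac12$ for all $|u|<1$.

Let $c_s$ be a variation with fixed endpoints of a segment of $c$, and let $\bar c_s$ be its projection to $\Si$. Since $v^2+(\ep u/\rho)^2=1$, the Cauchy--Schwarz inequality gives
$$\operatorname{length}(c_s)\ge\mathcal L(s):=\operatorname{length}_{h_u}(\bar c_s)+\ep u\int_{c_s}\vartheta,$$
with equality at $s=0$. By Stokes' theorem the last term is, up to a constant and a sign, the integral of $b\,dA_{h_u}$ over the surface swept out by the curves $\bar c_s$.

As $c$ is a geodesic, $\mathcal L'(0)=0$ for all variations. Hence the regular curve $\bar c_0$ has geodesic curvature $\pm b$ with respect to $h_u$. Parametrize it by $h_u$-arclength. Let $\eta$ be its unit normal, and let $y$ be the normal component of the variation field. The second variation formula for curves of prescribed geodesic curvature gives
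$$\mathcal L''(0)=\int\Bigl((y')^2-\bigl(K_u+b^2\pm db(\eta)\bigr)y^2\Bigr)\ge0,$$
where the sign depends only on orientations. It follows that the second variation of length is nonnegative on every segment of $c$. Thus $c$ has no conjugate points, and $p$ is a pole.
\end{proof}

\end{document}
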